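\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\out}{\vartriangleright}
\newcommand{\best}{\mathrm{top}}

\begin{document}
\title{Hiring from a shared pool of workers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Public institutions often share a list of examined candidates, and make
irrevocable hires from it as vacancies appear. When vacancies favor different
groups, who gets a job may depend on which vacancy happens to come first. We
determine exactly when this can be avoided. Vacancies may have arbitrary weak
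priorities, with ties resolved by an exam. A rule that respects priorities and
merit, and whose set of hires is independent of the order of the vacancies,
exists for every pool if and only if the priorities avoid one pattern involving
three workers. The rule is then unique, and it is fair and substitutable. For
reserves, the condition says that the protected groups are nested or disjoint.
For disjoint groups, the rule is India's over-and-above rule with backward
transfers of unfilled positions. For nested policies, order independence remains
attainable when institutions use different exams. We also give a counterexample
to the theorem of Abizada and B\'o that order independence forces a single common
priority, and find the exact cost of order independence when institutions have
their own minority ratios.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Examining candidates for public jobs is expensive, and so one exam often supplies
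many employers for a long time. \citet{AB} describe such pools of workers in the
European Union, Brazil and New Zealand, among other places. Vacancies reach the
pool one at a time. Some are open to everyone, others are set aside for protected
groups, and none can wait until all the later ones are known. A basic requirement
for such a system is that the set of people who get jobs should depend on which
vacancies were posted, and not on the order in which they were posted. Otherwise,
a manager who delays a request by a day can decide whether a particular person is
employed. We call this requirement \emph{order independence}.

The obvious procedure, in which each vacancy takes its best remaining candidate,
fails it.

\begin{example}\label{ex:intro}
Workers $w_1,w_2,w_3$ have scores $100,90,80$, and $w_1$ and $w_3$ belong to a
minority. There is one open vacancy and one reserved for the minority. If the
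open one comes first, $w_1$ and $w_3$ are hired. If the reserved one comes first,
$w_1$ and $w_2$ are hired.
\end{example}

\citet{AB} raised the problem of hiring by several institutions and reached a
negative conclusion: under mild conditions, order independence requires all of
them to follow one ranking of the workers. That would leave no room for
institutions with different affirmative action obligations. We show that there is
considerable room, and find its exact boundary.

In our model, each type of vacancy has a weak priority over workers'
characteristics. This covers open positions, reserved positions with any order of
fallback groups, and institutions with entirely different strict rankings. Besides
order independence we ask for two things. Each vacancy must be filled from its
highest priority class that is still available. And among workers whom no posted
vacancy distinguishes, those with higher scores must be hired first.

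Our main result, Theorem~\ref{thm:main} in section~\ref{sec:main}, says that these
requirements can be met in every pool if and only if the priorities have no
\emph{conflict}: no two vacancy types both put some worker weakly above two others
while strictly disagreeing about those two. When there is no conflict, exactly one
rule meets them. In Example~\ref{ex:intro} it hires $w_1$ and $w_3$ in both
orders. If the reserved vacancy has already taken $w_1$, the rule treats $w_1$ as
having earned the open position, and the open vacancy hires $w_3$ in her place.
When there is a conflict the failure is large: in some pools, order independence
can be obtained only by making half of the hires unfair.

Section~\ref{sec:reserves} applies the theorem to reserves. Order independence is
possible exactly when any two protected groups are nested or disjoint. With
disjoint groups it answers two questions that are usually left to courts and
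policymakers. Members of a group who qualify on their scores must not be counted
against its reserve, and positions that a group cannot fill must be treated as if
they had been open from the start. These are the over-and-above principle and the
backward transfers used in India, and here neither is assumed. We also show that,
for nested policies, a fair and order independent rule exists even if every type
of vacancy uses its own exam.

Section~\ref{sec:quotas} returns to the setting of \citet{AB}, in which an
institution has a minority ratio and no particular vacancy is marked as reserved.
We give a counterexample to their theorem, and compute exactly how many minority
hires order independence requires. The model is in section~\ref{sec:model},
section~\ref{sec:conclusion} concludes, and the proofs are in the appendix.

\subsection{Related literature}

The closest work is \citet{AB}. Order independence combines their aggregation
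independence and permutation independence. For a single institution, choice rules
that are monotone in capacity are studied by \citet{DDY}. \citet{EK} consider
reserved vacancies that arrive over time at several departments. Their question is
how closely the numbers of reserved positions can follow fractional entitlements,
and ours is which workers are hired.

That the order in which positions are processed matters is a central theme of
reserve design \citep{KS,DKPS,PSUY}. Filling reserved positions first gives the
minority reserves of \citet{HYY}, and filling open positions first gives the
over-and-above rule. \citet{Del} avoids choosing an order by processing all
categories simultaneously. In these papers the positions are known before anyone
is selected. The over-and-above rule is characterized by \citet{SY} and
\citet{AT26}, and backward transfers were introduced and characterized by
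\citet{AT23}. These characterizations take the over-and-above principle as an
axiom, reflecting Indian law. The formula in Corollary~\ref{cor:india} is
therefore not new, but its derivation from order independence is, to our
knowledge. The three applicants that make up a conflict between two overlapping
reserves also play a central role in the static analysis of \citet{DIY}.

In form, Theorem~\ref{thm:main} follows the acyclicity results of \citet{Ergin}
and, for weak priorities, \citet{EW}, which identify the priorities under which
stability is compatible with efficiency and incentives. Our condition and our
axioms are different. Finally, for certain strict priorities, the fact that the
occupied set does not depend on the order of arrivals is known in combinatorics as
the abelian property of parking and growth processes \citep{DF,Nadeau}. With weak
priorities, the procedure in which everyone takes their best choice generally
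lacks this property, and the problem is to find another one that has it.

\section{Vacancies and order independence}\label{sec:model}

There is a finite set $X$ of \textbf{profiles}, which record the characteristics
that a policy may use, and a finite set $T$ of \textbf{vacancy types}. A
\textbf{policy} gives each type $t$ a complete and transitive priority
$\succsim_t$ over $X$, with strict part $\succ_t$ and ties $\sim_t$. For an open
vacancy all profiles are tied. For a vacancy reserved for a group $M\subseteq X$,
the profiles in $M$ are tied at the top and all others are tied below them.

The policy is fixed before the exam. A \textbf{pool} is a finite set $W$ of
workers, each with a profile and a score $s_w$, where the scores are distinct. We
apply $\succsim_t$ to workers through their profiles. Worker $w$
\textbf{outranks} $w'$ for $t$, written $w\out_t w'$, if $w\succ_t w'$, or if
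$w\sim_t w'$ and $s_w>s_{w'}$. For a nonempty $R\subseteq W$, let
\[
E_t(R)=\{w\in R:\ w\succsim_t w'\text{ for all }w'\in R\}
\]
be the highest priority class of $t$ in $R$, and let $b_t(R)$ be its member with
the highest score.

Vacancies arrive in a sequence $\langle t_1,\dots,t_k\rangle$ with $k\le|W|$,
which is not known in advance. A \textbf{rule} for the pool $W$ fills the $j$-th
vacancy with a worker who has not yet been hired, as a function of
$\langle t_1,\dots,t_j\rangle$. Hires are never undone. We make no assumption on
the size of any group, so groups may run out. The \textbf{sequential priority}
rule hires $b_t(R)$ when a vacancy of type $t$ arrives and $R$ is the set of
remaining workers.

Let $q\in\mathbb N^T$ count the vacancies of each type in a sequence. We write
$|q|=\sum_tq_t$ and $S(q)=\{t:q_t>0\}$, and $e_t$ for the $t$-th unit vector.

\begin{defn}
A rule is \textbf{order independent} if the set of workers hired after a sequence
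depends only on its vector $q$. We then denote this set by $H(q)$.
\end{defn}

If each type is an institution, and a round with several hires is treated as
consecutive single hires, this is the permutation independence and aggregation
independence of \citet{AB}. An institution may also post several types, following
a fixed roster that says which type its first, second and later vacancies have.
An order independent rule then satisfies both of their properties, whatever the
rosters are.

\begin{defn}
A rule \textbf{respects priorities} if it always fills a vacancy of type $t$ with
a member of $E_t(R)$, where $R$ is the set of workers remaining at that moment.
\end{defn}

Thus a reserved vacancy goes to a member of its group whenever one is left. This
condition concerns the worker who actually takes the job, and so every institution
meets its own obligations at every point in time.

\begin{defn}
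A rule \textbf{respects merit} if the following holds after every sequence. If $w$
has been hired, $w'$ has not, and $w\sim_t w'$ for every type $t$ in the sequence,
then $s_w>s_{w'}$.
\end{defn}

This is a weak requirement. The usual absence of justified envy is stronger.

\begin{defn}
A rule is \textbf{fair} if, after every sequence, the hired workers can be put in
one-to-one correspondence with the vacancies so that each of them outranks every
unhired worker for the corresponding vacancy.
\end{defn}

A fair rule respects merit. The correspondence shows each unhired worker that
every position is accounted for by someone with a better claim to it. It need not
coincide with the actual placement of the workers, as Example~\ref{ex:intro}
illustrates.

\section{Conflict-free policies}\label{sec:main}

\begin{defn}
A \textbf{conflict} consists of types $t,u$ and profiles $a,b,c$ such that
\[
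a\succsim_t b\succ_t c\qquad\text{and}\qquad a\succsim_u c\succ_u b .
\]
A policy is \textbf{conflict-free} if it has no conflict.
\end{defn}

The difficulty created by a conflict is easy to see. Take a pool with one worker
of each of the three profiles, in which $a$ has the highest score. Whichever of
$t$ and $u$ comes first must hire $a$. The second hire is then $b$ if $t$ comes
second, and $c$ if $u$ does. The substance of our result is that no other
difficulty can arise, for any number of types, workers and vacancies.

The \textbf{pooling rule} is defined by its sets of hires, by induction on $|q|$.
\begin{description}
\item[Step 0] Let $H(0)=\emptyset$.
\item[Step $k\ge1$] For each $q$ with $|q|=k$, consider the sets $H(q-e_t)$ for
$t\in S(q)$.
\begin{enumerate}
\item[(a)] If they all equal one set $A$, choose $t\in S(q)$ for which
$E_t(W\setminus A)$ is smallest, and let $H(q)=A\cup\{b_t(W\setminus A)\}$.
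\item[(b)] Otherwise, let $H(q)$ be their union.
\end{enumerate}
\end{description}
When a vacancy of type $t$ brings the count to $q$, the rule hires the worker in
$H(q)\setminus H(q-e_t)$. It is part of the theorem below that there is exactly
one such worker.

\begin{thm}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(i)] The policy is conflict-free.
\item[(ii)] For every pool, there is a rule that is order independent and respects
priorities and merit.
\end{enumerate}
When they hold, the pooling rule is the only such rule for each pool, and it is
fair. Moreover, each of its sets $H(q)$ is the set that sequential priority would
hire if the same vacancies arrived in some suitable order.
\end{thm}

The last statement means that the rule invents no new outcomes. Among those that
sequential priority could have produced, it selects the only one that can be
guaranteed from the start without knowing which vacancies will follow.

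The main step of the proof is to show that the union in (b) is not too large.
There is only one way in which it could be: the sets $H(q-e_t)$ share all but one
of their members, and at least three different workers appear as the remaining
member. We show that the highest priority classes of all the types involved then
form a chain. Two of those workers are tied for every type, and yet each is hired
ahead of the other in some situation. This contradicts merit.

Conflict-free policies can be very far from a common ranking.

\begin{example}\label{ex:circle}
Place the profiles on a circle, for instance as districts of residence. Each type
ranks one district first and continues clockwise. If two types rank $a$ first
among three profiles, both list the other two clockwise from $a$. So there is no
conflict. Any number of open vacancies may be added, since a type with no strict
preference cannot be part of a conflict.
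\end{example}

When there is a conflict, tolerating a few exceptions to fairness does not help.

\begin{prop}\label{prop:half}
Suppose the policy has a conflict, and let $n\ge1$. There is a pool with the
following property. For every order independent rule that respects priorities,
there is a type $t$ such that, after $n$ vacancies of type $t$ and no others, at
least $n/2$ of the hired workers are outranked for $t$ by an unhired worker.
\end{prop}

The pooling rule also behaves well when the pool changes. We write $H_W$ for its
sets of hires in the pool $W$.

\begin{prop}\label{prop:incentives}
Suppose the policy is conflict-free, and let $w\in W$.
\begin{enumerate}
\item[(i)] If $w\notin H_W(q)$, she is still not hired at $q$ after weakly
lowering her score and changing to a profile that is weakly lower for every type.
\item[(ii)] If $|q|<|W|$, then
$H_W(q)\setminus\{w\}\subseteq H_{W\setminus\{w\}}(q)$.
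\end{enumerate}
\end{prop}

By (i), nobody can get a job, or get one sooner, by hiding a protected
characteristic or by doing badly in the exam. By (ii), workers are substitutes:
the absence of one candidate never costs another candidate a job.

\section{Reserves}\label{sec:reserves}

A \textbf{reserve policy} is one in which each type is either open or reserved for
a group. A family of sets is \textbf{laminar} if any two of its members are nested
or disjoint.

\begin{cor}\label{cor:laminar}
Under a reserve policy, every pool has an order independent rule that respects
priorities and merit if and only if the protected groups form a laminar family.
\end{cor}

Positions may therefore be reserved for several castes, and for women within each
caste. But if some positions are reserved for a caste and others for women of all
castes, the timing of vacancies cannot be made irrelevant.

\subsection{Disjoint groups}

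Suppose that type $0$ is open and that types $1,\dots,n$ are reserved for disjoint
groups, whose members in the pool are $M_1,\dots,M_n$. Let $\best_k(Z)$ be the $k$
workers in $Z$ with the highest scores, or all of $Z$ if $|Z|<k$. Define
\[
G_q(k)=\best_k(W)\ \cup\ \bigcup_{j=1}^n
\best_{q_j}\bigl(M_j\setminus\best_k(W)\bigr).
\]
In words, $k$ positions are awarded by score, and each group then receives its
reserved positions in addition.

\begin{cor}\label{cor:india}
With disjoint groups, the only order independent rule that respects priorities and
merit is given by $H(q)=G_q(k)$, where $k$ is the smallest integer with $k\ge q_0$
and $|G_q(k)|=|q|$.
\end{cor}

If no group runs out, then $k=q_0$, and this is the over-and-above rule. If some
group does, its unused positions are added to the open ones \emph{before} the
other reserves are filled. These are the backward transfers of \citet{AT23},
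applied to every group. \citet{AT26} show that transferring positions forward, to
the end of the process, is better in terms of merit. Corollary~\ref{cor:india}
identifies what is lost in exchange. When vacancies must be filled as they arrive,
neither forward transfers nor minority reserves can deliver their outcomes in
every order while respecting priorities.

\begin{rem}
Some form of transfer is needed. Remove $w_3$ from Example~\ref{ex:intro}, and
suppose that a reserved vacancy stays empty when its group has run out. If the
open vacancy comes first it takes $w_1$, and nobody else is hired. In the other
order both workers are hired.
\end{rem}

\subsection{Different exams}

Institutions may also disagree about merit. Suppose that each type $t$ has its own
distinct scores, which are used to define $\out_t$ and hence fairness. Call a
policy \textbf{nested} if the sets $\{x\in X:x\succsim_t a\}$, for $t\in T$ and
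$a\in X$, form a laminar family. This includes every laminar reserve policy. It
also allows a position that its group cannot fill to pass through any increasing
sequence of larger groups in the family.

\begin{thm}\label{thm:exams}
Suppose the policy is nested. For every pool, and for arbitrary scores for each
type, there is a rule that is order independent, respects priorities, and is fair.
It can be computed in time polynomial in $|W|$ and $|T|$.
\end{thm}

The rule solves an assignment problem whose costs give precedence to vacancies
that draw on broader groups. When all types use the same scores it must be the
pooling rule, by Theorem~\ref{thm:main}. So for nested policies the pooling rule
can be computed in polynomial time.

\section{Minority ratios without marked vacancies}\label{sec:quotas}

In \citet{AB}, an institution's choice may depend only on the remaining pool and
on its own earlier hires. Their Theorem~3 states that, with at least three
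institutions, a rule is aggregation independent, permutation independent, and has
a \emph{common top} (a worker whom every institution would hire first from the
full pool) only if it is a \emph{single priority} rule. The latter means that,
once two institutions have hired, all of them follow one ranking. The statement
fails even under their restriction on information.\footnote{We refer to the
December 2020 version. Its induction hypothesis concerns sequences in which at
least two institutions hire, but the induction step also applies it to auxiliary
sequences in which only one does.}

\begin{example}\label{ex:counter}
Divide the pool into two ordered lists $L_1$ and $L_2$, each with at least three
workers. Every institution makes its odd-numbered hires from the front of $L_1$
and its even-numbered hires from the front of $L_2$, using the other list if one
is exhausted. The head of $L_1$ is a common top. If $o$ odd-numbered and $e$
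even-numbered hires are made in total, then
$\min\{|L_1|,\max\{o,\,o+e-|L_2|\}\}$ workers are taken from $L_1$, in whatever
order the hires occur. So both independence properties hold. But after $i_1$ and
$i_2$ have hired one worker each, $i_3$ would hire the third worker of $L_1$ and
$i_1$ would hire the first worker of $L_2$. No single ranking does this.
\end{example}

Theorem~\ref{thm:main} shows what remains of their conclusion. Two strict
priorities with the same top profile are conflict-free only if they are identical.
A single priority is thus forced when each institution always follows one strict
ranking with a common top, and order independence is required in every pool. Ties,
or rosters as in Example~\ref{ex:counter}, are enough to escape it.

We now let rules use the number of hires made by each institution, and ask what
order independence costs when no vacancy is marked in advance. There is one
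minority $M\subseteq W$ and a finite set $I$ of institutions. After $k$ hires,
institution $i$ must have hired at least $r_i(k)=\lceil m_ik\rceil$ minority
workers, where $m_i\in[0,1]$. There are at most $Q$ hires in total, and both $M$
and $W\setminus M$ have at least $Q$ members. Now $q\in\mathbb N^I$ counts hires
by institution.

Call a rule \textbf{admissible} if its set of hires depends only on $q$, every
institution meets its ratio at all times, and the following always holds: an
unhired worker has a higher score than a hired worker only if the first is not in
$M$ and the second is. The last condition consists of parts (i) and (ii) of
minority fairness in \citet{AB}, applied to all hires together. Under it, the set
of hires is determined by how many of them are in $M$, and a smaller number means
a smaller departure from the order of scores. Let $g(k)=|M\cap\best_k(W)|$.

\begin{thm}\label{thm:quotas}
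Admissible rules exist for all ratios $(m_i)_{i\in I}$. For each $q$ with
$|q|\le Q$, the smallest number of minority workers that an admissible rule hires
at $q$ is
\[
\max_{J\subseteq I}\ \Bigl\{\,g\Bigl(\sum_{i\in J}q_i\Bigr)
+\sum_{i\notin J}r_i(q_i)\Bigr\}.
\]
\end{thm}

The rule that we construct to attain this number depends on $q$. A single employer
with the same total obligation, using minority reserves, would hire the larger of
the terms for $J=I$ and $J=\emptyset$. The other terms are the cost of sharing the
pool. For example, let two institutions with ratio $1/2$ make $2k$ hires each. Let
the top $2k$ workers be in $M$ and the next $2k$ be outside it. The single
employer hires $2k$ minority workers, and every admissible rule hires at least
$3k$. When every $m_i$ is $0$ or $1$, the formula gives the over-and-above number
of Corollary~\ref{cor:india}.

\section{Conclusion}\label{sec:conclusion}

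Institutions with different priorities can share a pool without letting the timing
of their requests decide who is employed. With a common exam, this is possible
exactly when the priorities are conflict-free, and the designer then has no choice
about the rule. For affirmative action, this restricts the protected groups to be
nested or disjoint, and it selects the over-and-above treatment of reserves.

Two questions remain open. With different exams we have a sufficient condition,
and not a characterization. And for conflict-free policies that are not nested,
our description of the pooling rule gives a polynomial algorithm only when the
number of vacancy types is fixed.

\section*{Appendix}

\subsection*{Formal description of order independent rules}

Fix a pool $W$. Let $D$ be a set of vectors $q\in\mathbb N^T$ with $|q|\le|W|$,
such that $p\le q\in D$ implies $p\in D$. A map $H$ from $D$ to subsets of $W$ is
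\textbf{valid} if $H(0)=\emptyset$ and, for every $q\in D$:
\begin{enumerate}
\item[(V1)] for each $t\in S(q)$, $H(q)=H(q-e_t)\cup\{x\}$ for some
$x\in E_t(W\setminus H(q-e_t))$;
\item[(V2)] if $x\in H(q)$, $y\notin H(q)$ and $x\sim_t y$ for all $t\in S(q)$,
then $s_x>s_y$.
\end{enumerate}
By (V1), $|H(q)|=|q|$. Order independent rules that respect priorities and merit
correspond exactly to valid maps on $\{q:|q|\le|W|\}$.

\subsection*{Proofs}

\subsubsection*{Proof of Theorem \ref{thm:main}}
We begin with two lemmas.

\begin{lemma}\label{lem:unique}
For any policy, there is at most one valid map on $D$.
\end{lemma}

\begin{proof}
Let $H$ and $H'$ be valid, and suppose that $q$ is minimal with $H(q)\ne H'(q)$.
Then $q\neq0$, and $H(q-e_t)=H'(q-e_t)$ for all $t\in S(q)$. If two of these sets
differ, their union has at least $|q|$ members and lies in both $H(q)$ and
$H'(q)$, so $H(q)=H'(q)$. Hence they all equal one set $A$. Write
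$H(q)=A\cup\{x\}$ and $H'(q)=A\cup\{y\}$, with $x\ne y$. By (V1),
$x,y\in E_t(W\setminus A)$ for every $t\in S(q)$, so $x\sim_t y$ for all these
types. Now (V2) gives $s_x>s_y$ when applied to $H$, and $s_y>s_x$ when applied to
$H'$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:nested}
Suppose the policy is conflict-free. Let $R\subseteq W$ be nonempty, and suppose
that some worker $w$ satisfies $w\succsim_t y$ and $w\succsim_u y$ for all
$y\in R$. Then one of $E_t(R)$ and $E_u(R)$ contains the other.
\end{lemma}

\begin{proof}
Otherwise there are $x\in E_t(R)\setminus E_u(R)$ and
$y\in E_u(R)\setminus E_t(R)$. Then $w\succsim_t x\succ_t y$ and
$w\succsim_u y\succ_u x$, which is a conflict.
\end{proof}

\textbf{(ii) implies (i).} Suppose $t,u,a,b,c$ form a conflict. The three profiles
are distinct. Take one worker of each, with $a$ having the highest score. At $e_t$
the hire cannot be $c$, by (V1). It cannot be $b$ either, by (V1) if $a\succ_t b$
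and by (V2) if $a\sim_t b$. So $H(e_t)=\{a\}$, and likewise $H(e_u)=\{a\}$.
Applying (V1) at $e_t+e_u$ to type $t$ gives $H(e_t+e_u)=\{a,b\}$. Applying it to
type $u$ gives $\{a,c\}$. So there is no valid map.

\textbf{(i) implies (ii).} We show by induction on $|q|$ that the pooling rule
satisfies (V1) at $q$ and that, if $q\ne0$,
\begin{enumerate}
\item[(L)] there is $t\in S(q)$ with
$H(q)=H(q-e_t)\cup\{b_t(W\setminus H(q-e_t))\}$.
\end{enumerate}
If (L) holds at all nonzero $p\le q$, then $H(q)$ is the outcome of sequential
priority for some order of the vacancies. In that order, each hire outranks all
the workers left after her. So fairness holds at $q$, and with it (V2). Together
with Lemma~\ref{lem:unique}, the induction therefore proves all the remaining
claims of the theorem.

Let $|q|=k\ge1$, and assume the claims for all vectors with smaller sum. Write
$S=S(q)$ and $A_t=H(q-e_t)$ for $t\in S$. Each $A_t$ has $k-1$ members. For
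distinct $t,u\in S$, both $A_t$ and $A_u$ contain $H(q-e_t-e_u)$, which has $k-2$
members. Therefore
\begin{equation}\label{eq:meet}
A_t\ne A_u\quad\Longrightarrow\quad A_t\cap A_u=H(q-e_t-e_u).
\end{equation}

\textbf{Case (a): all the sets $A_t$ equal $A$.} Let $R=W\setminus A$, which is
nonempty since $k\le|W|$. Take distinct $t,u\in S$, and let $w$ be the worker in
$A\setminus H(q-e_t-e_u)$. Starting from $q-e_t-e_u$, both a vacancy of type $t$
and one of type $u$ hire $w$. By (V1), $w$ is weakly above all of $R$ for both
types. By Lemma~\ref{lem:nested}, the sets $E_t(R)$, $t\in S$, form a chain. The
worker added by the rule lies in the smallest of them, and so in all of them. This
is (V1), and (L) holds by construction.

\textbf{Case (b): the sets $A_t$ are not all equal.} We proceed in three steps.

\emph{Step 1: their union has exactly $k$ members.}\footnote{The first paragraph
of this step is the standard description of the cliques of a Johnson graph.} By
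\eqref{eq:meet}, two of the sets are $C\cup\{x\}$ and $C\cup\{y\}$, where
$|C|=k-2$ and $x\neq y$. Suppose that some $A_v$ contains a worker
$z\notin C\cup\{x,y\}$. Since $A_v$ shares $k-2$ members with each of the first
two sets, $A_v\setminus\{z\}$ lies in both, and so $A_v=C\cup\{z\}$. Every $A_t$
misses at most one member of each of these three sets. If it missed some $c\in C$,
it would contain $x$, $y$, $z$ and $C\setminus\{c\}$, a total of $k$ workers. This
is impossible. So for every $t\in S$ we can write $A_t=C\cup\{\ell(t)\}$. Call
$\ell(t)$ the label of $t$. There are at least three different labels.

Let $R=W\setminus C$. If $\ell(t)\ne\ell(u)$, then $H(q-e_t-e_u)=C$ by
\eqref{eq:meet}. From there a vacancy of type $u$ leads to $q-e_t$, and hence
hires $\ell(t)$. By (V1), $\ell(t)\in E_u(R)$. Thus each $E_u(R)$, $u\in S$,
contains all the labels except possibly $\ell(u)$. Since there are at least three
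labels, any two of these sets have a label in common. By Lemma~\ref{lem:nested},
they form a chain.

The smallest set in this chain contains two different labels, say $\ell(t)$ and
$\ell(u)$. These lie in every set of the chain, so they are tied for every type in
$S$. At $q-e_t$ the first is hired and the second is not, and at $q-e_u$ the
reverse is true. By (V2), each has a higher score than the other. This
contradiction shows that the union is $C\cup\{x,y\}$.

\emph{Step 2: (V1) holds at $q$.} Now let $R=W\setminus H(q)$, and let $x_t$ be
the worker in $H(q)\setminus A_t$. Fix $t\in S$, and take any $u\in S$ with
$x_u\ne x_t$. At least one such $u$ exists. By \eqref{eq:meet}, the workers
remaining at $q-e_t-e_u$ are $R\cup\{x_t,x_u\}$. From there a vacancy of type $t$
leads to $q-e_u$, and hence hires $x_t$. By (V1) at $q-e_u$, we conclude that
\begin{equation}\label{eq:top}
x_t\succsim_t y\ \text{ for all }y\in R,\qquad
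x_t\succsim_t x_u\ \text{ for all }u\in S .
\end{equation}
The first part is (V1) at $q$.

\emph{Step 3: (L) holds at $q$.} Suppose not. Then for every $t\in S$ there is
$y_t\in R$ with $y_t\out_t x_t$. By \eqref{eq:top}, this means that
\begin{equation}\label{eq:tie}
y_t\sim_t x_t\qquad\text{and}\qquad s_{y_t}>s_{x_t}.
\end{equation}
Let $x$ have the lowest score among the workers $x_t$, $t\in S$. Choose $u\in S$
with $x_u\ne x$, so that $x\in A_u$. By fairness at $q-e_u$, there is a type
$t\in S$ for which $x$ outranks every worker outside $A_u$. In particular,
$x\out_t y_t$. By \eqref{eq:top} and \eqref{eq:tie},
$y_t\sim_t x_t\succsim_t x$. So $x$ and $y_t$ are tied for $t$, and
$s_x>s_{y_t}>s_{x_t}$. This contradicts the choice of $x$, and completes the
induction. $\square$

\subsubsection*{Proof of Proposition \ref{prop:half}}
Let $t,u,a,b,c$ form a conflict. Take $n$ workers of profile $a$, with the highest
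scores, together with $2n$ workers of profile $b$ and $2n$ of profile $c$. Workers
of profiles $b$ and $c$ are available at each of the first $2n$ hires. During
these hires, therefore, type $t$ never hires profile $c$ and type $u$ never hires
profile $b$.

Let $\beta$ be the number of workers of profile $b$ in $H(ne_t)$, and $\gamma$ the
number of profile $c$ in $H(ne_u)$. Filling the $t$ vacancies first shows that
$H(ne_t+ne_u)$ has $\beta$ workers of profile $b$. Filling the $u$ vacancies first
shows that it has $\gamma$ of profile $c$. It has at most $n$ of profile $a$, so
$\beta+\gamma\ge n$. By symmetry, assume $\beta\ge n/2$. At $ne_t$ some worker of
profile $a$ is then unhired, and for $t$ she outranks all $\beta$ hired workers of
profile $b$. $\square$

\subsubsection*{Proof of Proposition \ref{prop:incentives}}
(i) On $D=\{p:p\le q\}$ the map $H_W$ never hires $w$. It is fair, and anyone who
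is weakly above $w$ or outranks her for a type still does so after the change. So
$H_W$ remains valid on $D$ for the changed pool. By Lemma~\ref{lem:unique}, it is
the pooling rule for that pool.

(ii) Give each worker a separate profile, keeping all priorities between workers
as they were. Add a type $d$ that ranks $w$ first and ties everyone else. This
creates no conflict. Indeed, $a\succsim_d b\succ_d c$ forces $a=b=w$, and then
$a\succsim_u c\succ_u b$ is impossible.

Let $H^+$ be the pooling rule for the enlarged policy. By Lemma~\ref{lem:unique},
it agrees with $H_W$ on vectors with no vacancy of type $d$. Also
$H^+(e_d)=\{w\}$. For such vectors $q$ with $|q|<|W|$, let
$G(q)=H^+(q+e_d)\setminus\{w\}$. The map $G$ satisfies (V1) for the pool
$W\setminus\{w\}$. It satisfies (V2) because $d$ ties all the workers in that
pool. By Lemma~\ref{lem:unique}, $G=H_{W\setminus\{w\}}$. The claim follows from
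$H^+(q)\subseteq H^+(q+e_d)$. $\square$

\subsubsection*{Proof of Corollary \ref{cor:laminar}}
An open type is in no conflict. If $t$ is reserved for $M$ and $u$ for $M'$, then
$t,u,a,b,c$ form a conflict exactly when $a\in M\cap M'$, $b\in M\setminus M'$ and
$c\in M'\setminus M$. Such profiles exist exactly when $M$ and $M'$ are neither
nested nor disjoint. Apply Theorem~\ref{thm:main}. $\square$

\subsubsection*{Proof of Corollary \ref{cor:india}}
The set $G_q(k)$ consists of $\best_k(W)$ and, for each $j\geq1$, the best
$\min\{|M_j|,\,|M_j\cap\best_k(W)|+q_j\}$ members of $M_j$. Raising $k$, or one of
$q_1,\dots,q_n$, by one therefore adds at most one worker and removes none. Since
$|G_q(q_0)|\le|q|\le|G_q(|W|)|$, the integer $k$ in the statement exists. Any
other $k'$ with $|G_q(k')|=|q|$ gives the same set. By Lemma~\ref{lem:unique}, it
suffices to show that $H$ is valid.

The sets $G_q(\cdot)$ do not depend on $q_0$, so $H(q)\subseteq H(q+e_0)$. This
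gives (V1) for open vacancies. Now let $j\ge1$ and $H(q)=G_q(k)$. If
$M_j\not\subseteq H(q)$, then $G_{q+e_j}(k)$ is $H(q)$ together with one more
member of $M_j$, and this set is $H(q+e_j)$. If $M_j\subseteq H(q)$, then
$G_{q+e_j}(k)=H(q)$, so $H(q+e_j)$ contains $H(q)$. In this case all remaining
workers are tied for $j$. So (V1) holds in both cases.

For (V2), let $x$ be hired and $y$ unhired, and let them be tied for all types in
$S(q)$. If $x\in\best_k(W)$, then $s_x>s_y$. Otherwise $x\in M_j$ for some
$j\geq1$ with $q_j>0$. Then $y\in M_j$ too, and again $s_x>s_y$. $\square$

\subsubsection*{Proof of Theorem \ref{thm:exams}}
For a pair $(t,w)\in T\times W$, let $U(t,w)=\{v\in W:v\succsim_t w\}$. These sets
are nonempty and form a laminar family. Number the pairs $1,2,\dots$ in increasing
order of $|U(t,w)|$, in such a way that $(t,w)$ precedes $(t,w')$ whenever
$w\out_t w'$. This is possible because $w\out_t w'$ implies
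$U(t,w)\subseteq U(t,w')$. Give the $j$-th pair the cost $3^j$.

An \emph{assignment} for $q$ is a set of pairs in which each type $t$ appears
$q_t$ times and each worker at most once. Different sets of pairs have different
total costs. Let $\mu_q$ be the cheapest assignment for $q$, and let $H(q)$ be the
set of its workers. It is found by solving a minimum-cost flow problem whose costs
have $O(|T||W|)$ bits, which takes polynomial time. If $(t,w)\in\mu_q$, then no
worker outside $H(q)$ outranks $w$ for $t$, since substituting her would lower the
cost. This gives fairness. It remains to prove (V1).

Fix $q$ and $t$ with $|q|<|W|$, and write $\mu=\mu_q$ and $\mu'=\mu_{q+e_t}$. We
first use the alternating path argument that is standard for assignment problems
\citep{Shapley}. Direct each pair in $\mu'\setminus\mu$ from its type to its
worker, and each pair in $\mu\setminus\mu'$ from its worker to its type. Out-degree
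minus in-degree is $1$ at $t$ and at the workers in $H(q)\setminus H(q+e_t)$. It
is $-1$ at the workers in $H(q+e_t)\setminus H(q)$, and $0$ elsewhere. So the arcs
decompose into a path $P$ from $t$ to a worker $x\notin H(q)$, together with
cycles and paths from $H(q)\setminus H(q+e_t)$ to $H(q+e_t)\setminus H(q)$.

Consider a piece other than $P$. Exchanging its pairs in $\mu$ gives another
assignment for $q$, and exchanging them in $\mu'$ gives another assignment for
$q+e_t$. The two changes in cost are opposite and nonzero, which contradicts the
optimality of $\mu$ or $\mu'$. So $P$ is the only piece, and
$H(q+e_t)=H(q)\cup\{x\}$.

Take $y\in E_t(W\setminus H(q))$. Let $(t,y)$ have number $j$, and let $U=U(t,y)$.
Let $\Delta$ be the cost of $\mu'$ minus the cost of $\mu$. Deleting a pair of
type $t$ from $\mu'$ gives an assignment for $q$, and adding $(t,y)$ to $\mu$
gives one for $q+e_t$. Hence $0<\Delta\le3^j$. Let $h$ be the largest number of a
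pair in $P$. Since $\Delta$ is a positive signed sum of distinct powers of $3$,
the largest of which is $3^h$, we have $\Delta>3^h/2$. Therefore $h\le j$, and
every pair $(u,w)$ in $P$ satisfies $|U(u,w)|\le|U|$.

By laminarity, any of these sets that meets $U$ is contained in $U$. The sets of
two pairs with the same type meet, since they are nested and nonempty. The sets of
two pairs with the same worker meet, since both contain her. The first pair of $P$
has type $t$, so its set meets $U$ and lies in $U$. Each later pair shares a type
or a worker with the previous one, so by induction its set lies in $U$ too. The
set of the last pair contains $x$. Thus $x\succsim_t y$, that is,
$x\in E_t(W\setminus H(q))$. $\square$

\subsubsection*{Proof of Theorem \ref{thm:quotas}}
\textbf{Lower bound.} An admissible rule that has made $k$ hires has hired at
least $g(k)$ minority workers. Otherwise some minority worker in $\best_k(W)$ is
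unhired while some non-minority worker outside $\best_k(W)$ is hired, which is not
allowed. Given $J$, let the institutions in $J$ make all their hires first. They
hire at least $g(\sum_{i\in J}q_i)$ minority workers. Each other institution $i$
then hires at least $r_i(q_i)$ more. Since the final set does not depend on the
order, the bound follows.

\textbf{Construction.} Fix $q$. Let $\rho_i(k)=\min\{k,r_i(q_i)\}$ for
$k\le q_i$, and $\rho_i(k)=r_i(k)$ for $k>q_i$. Then $\rho_i(0)=0$, the increments
of $\rho_i$ are $0$ or $1$, and $\rho_i\ge r_i$. For $|p|\le Q$, define
\[
f(p)=\max_{0\le z\le p}\Bigl\{g(|z|)
+\sum_{i\in I}\bigl(\rho_i(p_i)-\rho_i(z_i)\bigr)\Bigr\},
\]
where $z$ ranges over integer vectors. We have $f(0)=0$, and we claim that
\begin{equation}\label{eq:inc}
\rho_i(p_i+1)-\rho_i(p_i)\ \le\ f(p+e_i)-f(p)\ \le\ 1 .
\end{equation}
When $p$ is replaced by $p+e_i$, the term for each $z\le p$ rises by exactly the
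left side of \eqref{eq:inc}, which is at most $1$. Each new term has $z_i=p_i+1$.
It exceeds the old term for $z-e_i$ by $g(|z|)-g(|z|-1)\le1$. This proves
\eqref{eq:inc}.

Let $H(p)=\best_{f(p)}(M)\cup\best_{|p|-f(p)}(W\setminus M)$. By \eqref{eq:inc},
each hire adds exactly one worker, so $H$ defines a rule whose set of hires
depends only on $p$. Also by \eqref{eq:inc}, institution $i$ hires a minority
worker whenever $\rho_i$ increases, and so it always meets its ratio. Within each
group, workers are hired in order of score. Taking $z=p$ gives $f(p)\ge g(|p|)$,
so all hired non-minority workers lie in $\best_{|p|}(W)$, and all minority
workers in $\best_{|p|}(W)$ are hired. The rule is therefore admissible.

Finally, consider the maximum that defines $f(q)$. If $z_i<r_i(q_i)$, raising
$z_i$ by one raises $\rho_i(z_i)$ by one and $g(|z|)$ by at most one, so the term
does not increase. If $r_i(q_i)\le z_i<q_i$, raising $z_i$ leaves $\rho_i(z_i)$
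unchanged, so the term does not decrease. The maximum is thus attained at some $z$
with $z_i\in\{0,q_i\}$ for all $i$. For such a $z$, with $J=\{i:z_i=q_i\}$, the
term equals $g(\sum_{i\in J}q_i)+\sum_{i\notin J}r_i(q_i)$. So $f(q)$ equals the
lower bound. $\square$

\end{document}
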